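\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{On the reduction of lowest Landau level anyons to the Calogero, Lieb-Liniger and other Bethe gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The vanishing magnetic field limit is known to turn lowest Landau level (LLL) anyons into the Calogero model. It is shown here that anyons with a flux of finite size turn into the Bethe gas whose phase shift is the Aharonov-Bohm phase of that flux. A point flux gives the periodic Calogero model, and the field of a monopole gives the Lieb-Liniger model. On a cylinder, the $n$-th levels of the two systems are proved to obey $|\sqrt{E_n}-\sqrt{\cE_n}|\le\sqrt{NB/2}$ for every $n$, particle number $N$, field $B$, circumference and nonnegative flux profile. The constant is optimal, and a similar bound holds for the conserved charges. As a consequence the vanishing field and thermodynamic limits commute, and Haldane statistics with mutual exclusion between momenta is obtained from anyon statistics.
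\end{abstract}

\maketitle

The question of how the anyon model \cite{Anyon} is related to the Calogero model \cite{CS} goes back to the early nineties, when the Calogero ladder operators were realized on lowest Landau level (LLL) anyon states \cite{Hans}. The two models were also found to share the thermodynamics of Haldane statistics \cite{Haldane,Notre,Wu}. Ouvry \cite{Ouvry} then showed that the LLL projection does not by itself remove a dimension. The Calogero model appears if one adds a harmonic well and lets the magnetic field vanish before the well is removed (see also \cite{Ouvry26}). A kernel mapping the eigenstates was later constructed by Ouvry and Polychronakos \cite{OP}.

These results concern a single one dimensional model, and they rest on a spectrum which is linear in the quantum numbers. For the periodic Calogero (Sutherland) model, a search among anyon states on the sphere did not produce the right spectrum \cite{Sphere}. Anyons on thin cylinders were studied in \cite{Thin}, and the Laughlin state on a cylinder was related to the Sutherland ground state in \cite{Laughlin}. A reduction of anyons to an interacting Bose gas was proposed in \cite{Sen}, but ideal anyons in a tight wave guide have been proved to become impenetrable bosons \cite{RY}.

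On the other hand, Haldane statistics is not specific to $1/x^2$ interactions. A gas solved by the Bethe ansatz obeys it too, provided that different momenta are allowed to exclude each other \cite{BW}. It was suggested in \cite{Ouvry} that any microscopic realization of Haldane statistics might be a limit of anyon statistics. One should then be able to obtain from anyons the Lieb-Liniger model \cite{LL}, whose spectrum is not even explicit.

In this Letter the reduction is extended to all Bethe gases with an increasing phase shift, the Sutherland and Lieb-Liniger models among them. The flux is given a profile, as for extended anyons \cite{Ext}, and the Bethe roots turn out to be the transverse positions of the particles. The reduction holds level by level, with an optimal error which is controlled uniformly in the size of the system. In particular the cylinder need not be thin. The anyon Hamiltonian is not diagonalized. Instead, its LLL is transported to a solvable one, and the displacement of the particles along the way is bounded. The thermodynamics and its bearing on Haldane statistics are discussed last.

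Let us first recall what is meant by a Bethe gas on a circle of length $L$. Given a smooth, odd, bounded phase shift $\theta$ with $\theta'\ge0$, the states are labelled by $I=(I_1<\dots<I_N)$, with $I_j\in\mathbb Z+(N-1)/2$. The roots $k=(k_1,\dots,k_N)$ solve
\be\label{bethe}
S_j(k)\equiv k_j+\frac1L\sum_{l\ne j}\theta(k_j-k_l)=\frac{2\pi I_j}{L}\equiv q_j .
\ee
One has $S=\nabla W$, where
\[
W(k)=\frac{|k|^2}{2}+\frac1L\sum_{j<l}\int_0^{k_j-k_l}\theta(v)\,dv
\]
is the Yang-Yang action \cite{YY} and $|k|^2=\sum_jk_j^2$. The Hessian of $W$ is at least $1$. Hence (\ref{bethe}) has a unique solution $k^I$, and
\be\label{convex}
(k-k^I)\cdot(S(k)-q)\ge|k-k^I|^2 .
\ee
The energies $|k^I|^2$, arranged in increasing order with their multiplicities, are denoted by $\cE_1\le\cE_2\le\dots$. They tend to infinity because $\theta$ is bounded.

Consider now $N$ particles ($\hbar=e=1$) at positions $r_j=(x_j,y_j)$ on a cylinder, $x_j$ being defined modulo $L$, in a field $B>0$. Set $k_j=By_j$. By convention the wavefunctions are antisymmetric, and are multiplied by $(-1)^{N-1}$ when $x_j\to x_j+L$. Each particle carries a flux parallel to $B$, with field
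\be\label{b}
b(x,y)=B^2\sum_{p\in\mathbb Z}w\big(B(x+pL),By\big).
\ee
The profile $w$ is nonnegative and integrable, with $w(-r)=w(r)$, and is such that $b$ is smooth and bounded. If $\int w=2\pi\kappa$, well separated particles are anyons with exclusion parameter $g=1-\kappa$. The range $0\le\kappa\le1$ is the screening regime of \cite{Notre,Ouvry}, where $\alpha=-g$. The phase shift associated with $w$ is
\be\label{theta}
\theta(k)=\int_0^k dv\int_{-\infty}^{\infty}du\;w(u,v).
\ee
This is the flux between the line $y=0$ and a straight trajectory of impact parameter $k/B$. Conversely, every $\theta$ as above with bounded derivative is obtained by taking $w(u,v)=\rho(u)\theta'(v)$, with $\rho$ a smooth even probability density of compact support.

The choice of gauge matters for what follows. The average of $b$ over $x$ is $\bar b(y)=B\theta'(By)/L$. Let $a(x,y)$ be the periodic solution of $\partial_xa=b-\bar b$ whose average over $x$ vanishes. It is smooth, bounded and odd under $r\to-r$. The pair vector potential $(-\theta(By)/L,\,a)$ is then odd and has curl $b$.

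Any other odd pair potential with this curl, such as the usual Coulomb gauge one, is equivalent to it. Indeed, their difference is closed and odd, so it has no circulation around the cylinder and is the gradient of an even function.

Including the external field, the vector potential seen by particle $j$ is therefore $(-S_j(k),A_j)$, with $A_j=\sum_{l\ne j}a(r_j-r_l)$. Its $x$ component is exactly minus the left hand side of the Bethe equations. Introduce two auxiliary parameters $0<\tau\le1$ and $0\le s\le1$, and define
\begin{gather}
X_j=\partial_{x_j}+iS_j(k),\qquad Y_j=\partial_{y_j}-isA_j,\nonumber\\
D_j=X_j+i\tau Y_j,\qquad K=\sum_jD_j^\dagger D_j .\label{K}
\end{gather}
At $\tau=s=1$, $K/2m$ is the anyon Pauli Hamiltonian, and the LLL is its antisymmetric kernel. As a long distance regulator one adds a harmonic well in the direction $y$,
\be\label{H}
H=\frac{K}{2m}+B^2\sum_jy_j^2=\frac{K}{2m}+|k|^2 .
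\ee
The LLL anyon model is the restriction of $H$ to the LLL, that is, of the quadratic form $|k|^2$. Its levels are denoted by $E_1\le E_2\le\dots$.

The result to be established is the following. Let $\ell^2$ be the space of square summable amplitudes $\varphi=(\varphi_I)$, on which $f(k^I)$ acts by multiplication.

{\it For all $N$, $L$, $B$ and $w$, and for any $\lambda>\sqrt{NB/2}$, there is a unitary map $U$ from $\ell^2$ onto the LLL such that
\be\label{main}
\Big|\,\|f(k)\,U\varphi\|-\|f(k^I)\,\varphi\|\,\Big|\le\lambda
\ee
for every normalized $\varphi$ and every real symmetric function $f$ on $\mathbb R^N$ with Lipschitz constant at most $1$. Consequently, for every $n$,}
\be\label{levels}
\Big|\sqrt{E_n}-\sqrt{\cE_n}\Big|\le\sqrt{\frac{NB}{2}} .
\ee

For unbounded $f$, the two norms in (\ref{main}) are finite or infinite together. It is enough to treat bounded $f$, since one can replace $f$ by $\min(|f|,M)$ and let $M\to\infty$ by monotone convergence. Taking $f=|k|$, the min-max principle gives $|\sqrt{E_n}-\sqrt{\cE_n}|\le\lambda$, and (\ref{levels}) follows by letting $\lambda$ decrease.

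The proof deforms the complex structure through $\tau$, and follows the LLL by parallel transport. This is the transport familiar from geometric quantization and Hall viscosity \cite{Hitchin}. That holomorphic states concentrate on Bohr-Sommerfeld tori under such deformations is also known, in a fixed dimension \cite{BS}. What is needed here is an estimate which is uniform in $N$, in $L$ and in the interaction.

Let us start with the commutators. Since $S_j$ does not depend on the $x$'s, $[X_j,X_l]=0$. Since $\partial_ya$ is even, $[Y_j,Y_l]=0$. Finally $[X_j,Y_l]=-iG_{jl}$, where
\[
G_{jl}=B\,\frac{\partial S_j}{\partial k_l}+s\,\partial_{x_j}A_l .
\]
With $b_s=sb+(1-s)\bar b\ge0$, this reads
\[
G_{jj}=B+\sum_{l\ne j}b_s(r_j-r_l),\quad G_{jl}=-b_s(r_j-r_l)\quad(j\neq l).
\]
Thus $G$ is bounded, real and symmetric, and for $\xi\in\mathbb C^N$
\be\label{G}
\bar\xi\cdot G\xi=B|\xi|^2+\sum_{j<l}b_s(r_j-r_l)|\xi_j-\xi_l|^2\ge B|\xi|^2 .
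\ee
At $s=0$, $G/B$ is the Gaudin matrix of (\ref{bethe}). Using $D_j^\dagger=-X_j+i\tau Y_j$ and the symmetry of $G$, one finds, for all $\tau$ and $s$,
\be\label{comm}
[D_j,D_l]=0,\qquad [D_j,D_l^\dagger]=2\tau G_{jl}.
\ee

Let $\chi$ be smooth with compact support, and put $\eta_j=D_j\chi$. Commuting $D_j$ through $D_l^\dagger$ in $\|K\chi\|^2=\sum_{j,l}\langle\eta_j,D_jD_l^\dagger\eta_l\rangle$, and using $D_j\eta_l=D_l\eta_j$, gives the Bochner-Kodaira-H\"ormander identity \cite{Hor}
\be\label{BK}
\|K\chi\|^2=\sum_{j,l}\|D_j\eta_l\|^2+2\tau\sum_{j,l}\langle\eta_j,G_{jl}\eta_l\rangle .
\ee
Now $K=-\sum_j(X_j^2+\tau^2Y_j^2)-\tau\,{\rm Tr}\,G$ is a magnetic Laplacian with smooth coefficients on a complete manifold, plus a bounded potential. It is therefore essentially self-adjoint on such functions $\chi$ \cite{Shubin}, and (\ref{BK}) extends to its whole domain. By (\ref{G}), $\|K\chi\|^2\ge2\tau B\langle\chi,K\chi\rangle$, so that
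\be\label{gap}
{\rm spec}\,K\subset\{0\}\cup[2\tau B,\infty).
\ee

Let $P$ be the projector on the kernel of $K$. It commutes with the permutations. Since $A_j$ and $G$ are bounded, the form domain of $K$ does not depend on $\tau$ and $s$, and the form is a polynomial in these parameters. Together with (\ref{gap}), analytic perturbation theory \cite{Kato} shows that $P$ is analytic in $(\tau,s)$, as an operator from $L^2$ to the form domain.

Along a path with parameter $t$ in the $(\tau,s)$ plane, Kato's equation $\dot\psi=\dot P\psi$ then maps the initial kernel unitarily onto the final one, and preserves antisymmetry. Its solutions are differentiable in the form norm and satisfy
\be\label{transport}
P\dot\psi=0,\qquad D_j\psi=0,\qquad D_j\dot\psi=-\dot D_j\psi .
\ee

The main step is to bound the variation of $\|f\psi\|$ for a normalized solution $\psi$. Define $\chi=K^{-1}(1-P)f^2\psi$, which exists by (\ref{gap}), and again $\eta_j=D_j\chi$. From (\ref{transport}),
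\begin{align}
\frac12\frac{d}{dt}\|f\psi\|^2&={\rm Re}\,\langle f^2\psi,\dot\psi\rangle={\rm Re}\,\langle K\chi,\dot\psi\rangle\nonumber\\
&=-{\rm Re}\sum_j\langle\eta_j,\dot D_j\psi\rangle .\label{var}
\end{align}
Write $\|\eta\|^2=\sum_j\|\eta_j\|^2$ and $\|D\eta\|^2=\sum_{j,l}\|D_j\eta_l\|^2$. Because $f$ depends only on $k=By$, one has $D_j(f^2\psi)=2i\tau B\,(\partial f/\partial k_j)f\psi$. Since $|\nabla f|\le1$,
\begin{align*}
\|K\chi\|^2&=\langle K\chi,f^2\psi\rangle=\sum_j\langle\eta_j,D_j(f^2\psi)\rangle\\
&\le2\tau B\,\|\eta\|\,\|f\psi\| .
\end{align*}
Comparing with (\ref{BK}) and (\ref{G}) gives
\[
\|D\eta\|^2\le2\tau B\,\|\eta\|\,\big(\|f\psi\|-\|\eta\|\big).
\]
The left hand side is nonnegative, and the right hand side is largest at $\|\eta\|=\|f\psi\|/2$. Hence
\be\label{eta}
\|\eta\|\le\|f\psi\|,\qquad\|D\eta\|\le\sqrt{\frac{\tau B}{2}}\;\|f\psi\| .
\ee

The path is chosen in two pieces. On the first one $s=1$, and $\tau$ goes from $1$ down to a small value $\tau_0$. Here $\partial_\tau D_j=iY_j=(D_j+D_j^\dagger)/2\tau$, which acts on $\psi$ as $D_j^\dagger/2\tau$. After an integration by parts, the sum in (\ref{var}) is bounded by
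\[
\frac1{2\tau}\Big|\sum_j\langle D_j\eta_j,\psi\rangle\Big|\le\frac{\sqrt N}{2\tau}\|D\eta\|\le\sqrt{\frac{NB}{8\tau}}\;\|f\psi\| .
\]
The singularity at $\tau=0$ is integrable, and $\|f\psi\|$ changes by at most
\be\label{leg1}
\int_{\tau_0}^1\sqrt{\frac{NB}{8\tau}}\,d\tau=\sqrt{\frac{NB}{2}}\,\big(1-\sqrt{\tau_0}\big).
\ee

On the second piece $\tau=\tau_0$, and $s$ goes from $1$ to $0$. Now $\partial_sD_j=\tau_0A_j$. By (\ref{var}) and the first inequality in (\ref{eta}), $\|f\psi\|$ changes by at most
\be\label{leg2}
\tau_0A_{\max},\qquad A_{\max}=\sup\Big(\sum_jA_j^2\Big)^{1/2}<\infty .
\ee
The constant $A_{\max}$ depends on $N$, $L$, $B$ and $w$. This is harmless, since $\tau_0$ is at our disposal.

At the end of the path each $x_j$ translation is a symmetry. On a function $e^{-iq\cdot x}\phi(k)$, the equations $D_j\psi=0$ become
\[
\big(\tau_0B\,\partial_{k_j}+S_j-q_j\big)\phi=0 .
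\]
For each $q$ they have exactly one solution up to a factor,
\be\label{phi}
\phi_q(k)\propto\exp\Big(-\frac{W(k)-q\cdot k}{\tau_0B}\Big),
\ee
and it is normalizable. The boundary condition requires $q=2\pi I/L$ with $I_j\in\mathbb Z+(N-1)/2$. Antisymmetrizing gives an orthonormal basis $\psi_I$ of the final kernel, labelled precisely by the Bethe numbers.

Let $\langle\cdot\rangle_I$ denote the average with weight $|\phi_q|^2$. An integration by parts and (\ref{convex}) give
\[
\big\langle|k-k^I|^2\big\rangle_I\le\big\langle(k-k^I)\cdot(S-q)\big\rangle_I=\frac{N\tau_0B}{2},
\]
so that $\langle f^2\rangle_I^{1/2}$ differs from $|f(k^I)|$ by at most $\sqrt{N\tau_0B/2}$. Plane waves with different $q$ are orthogonal and $f$ is symmetric, hence $\langle\psi_I,f^2\psi_J\rangle=\delta_{IJ}\langle f^2\rangle_I$. For a normalized $\psi=\sum_I\varphi_I\psi_I$, the triangle inequality in $\ell^2$ then yields
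\be\label{leg3}
\Big|\,\|f\psi\|-\|f(k^I)\varphi\|\,\Big|\le\sqrt{\frac{NB}{2}}\,\sqrt{\tau_0}.
\ee

Define $U\varphi$ by transporting $\sum_I\varphi_I\psi_I$ back to $\tau=s=1$. This map is unitary and does not depend on $f$. The errors (\ref{leg1}), (\ref{leg2}) and (\ref{leg3}) add up to $\sqrt{NB/2}+\tau_0A_{\max}$, which is less than $\lambda$ for $\tau_0$ small enough. This proves (\ref{main}) and (\ref{levels}).

The constant cannot be lowered, for any $N$. For $w=0$ each Landau orbital has $\langle k_j^2\rangle=q_j^2+B/2$, so $E_n=\cE_n+NB/2$. When $L\to\infty$ at fixed $N$, $\cE_1\to0$ and (\ref{levels}) is saturated.

The estimate (\ref{main}) contains more than the spectrum. Take for $f$ the distance from $k$ to the set of permutations of $k^I$, and for $\varphi$ the basis vector $I$. One finds that the LLL has an orthonormal basis, labelled by $I$, in which the positions $By_j$ lie at the Bethe roots, up to a root mean square distance $\lambda/\sqrt N\simeq\sqrt{B/2}$ per particle.

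Likewise, let $Q_h=\sum_jh(k_j)$ with $h$ real, bounded and Lipschitz. Apply (\ref{main}) to $f=M+Q_h/(\sqrt N\sup|h'|)$ and let $M\to\infty$. Since $\|(M+F)\psi\|-M\to\langle\psi,F\psi\rangle$ for bounded real $F$, one gets in operator norm
\be\label{charges}
\Big\|U^\dagger Q_hU-\sum_jh(k_j^I)\Big\|\le\lambda\sqrt N\,\sup|h'| .
\ee
A single unitary map thus turns the one-body potentials in $y$ into the conserved charges of the Bethe gas, with an error $O(\sqrt B)$ per particle.

As a first illustration, consider the isotropic profile
\be\label{mono}
w(u,v)=\frac{c}{(c^2+u^2+v^2)^{3/2}},\qquad c>0 .
\ee
It is the normal field of a magnetic monopole held at a height $c/B$ above the particle, like the image monopole of a charge near a topological insulator \cite{Qi}. One has $\kappa=1$ and
\[
\theta'(k)=\frac{2c}{c^2+k^2},\qquad\theta(k)=2\arctan\frac kc .
\]
Equations (\ref{bethe}) are now those of Lieb and Liniger, whose solutions give the complete spectrum \cite{Dorlas} of
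\[
-\sum_j\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l)
\]
for bosons on the circle. By (\ref{levels}), this is the $B\to0$ limit of the LLL spectrum, at any coupling $c$.

As a second illustration, let us recover point anyons, with $0<g\le1$ and $\kappa=1-g$. Let $b$ be the periodization of $2\pi\kappa\,\rho_d$, where $\rho_d(r)=d^{-2}\rho_1(r/d)$ and $\rho_1$ is a smooth radial probability density supported in the unit disk. Then $\theta(k)=\pi\kappa\,{\rm sign}\,k$ for $|k|\ge Bd$. Write $I_j=n_j+j-(N+1)/2$, with integers $n_1\le\dots\le n_N$. The numbers
\be\label{suth}
k_j^I=\frac{2\pi}{L}\Big[n_j+g\Big(j-\frac{N+1}{2}\Big)\Big]
\ee
are at least $2\pi g/L$ apart, so they solve (\ref{bethe}) as soon as $Bd<2\pi g/L$. The $\cE_n$ are then exactly the levels of the Sutherland model with coupling $g$ \cite{CS}.

It remains to let $d\to0$ in $E_n$. Put $z=x+iy$, $u_0=\kappa\ln|\sin(\pi z/L)|$ and $u_d=\rho_d*u_0$. In the Coulomb gauge $D_j=2e^{-\Phi}\bar\partial_je^{\Phi}$, with $\Phi=\frac B2\sum_jy_j^2+\sum_{j<l}u_d(z_j-z_l)$. The LLL states are
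\[
e^{-\Phi}\,\Delta\,h,\qquad\Delta=\prod_{j<l}\sin\frac{\pi(z_j-z_l)}{L},
\]
with $h$ entire, symmetric and periodic. Since $u_0$ is subharmonic, $u_d$ decreases to $u_0$ when $d$ decreases to $0$. The weight $e^{-2\Phi}|\Delta|^2$ of $|h|^2$ therefore increases to $e^{-B\sum_jy_j^2}|\Delta|^{2g}$, which is the weight defining the LLL point anyon model on the cylinder. Call $E_n(0)$ the levels of that model.

Dominated convergence on $n$-dimensional trial spaces gives $\limsup E_n(d)\le E_n(0)$. Conversely, take the first $n$ orthonormal eigenfunctions at radius $d$. The weights are monotone, so the functions $\Delta h$ are locally bounded uniformly in $d$, and hence so are the $h$. They converge locally uniformly along a subsequence. The region $|k|>M$ carries a probability at most $E_n(d)/M^2$, and $E_n(d)$ is bounded by (\ref{levels}). The limits are thus still orthonormal, and Fatou's lemma gives $E_n(0)\le\liminf E_n(d)$. It follows that (\ref{levels}) holds between LLL point anyons and the Sutherland model, on a cylinder of any circumference.

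One may wonder whether the LLL projection is compatible with a vanishing field. In (\ref{H}) the cyclotron gap is $B/m$, which can be kept large while $B\to0$. Let $E_n'$ be the levels of the unprojected Hamiltonian $H$, for a smooth profile. The min-max principle gives $E_n'\le E_n$.

For a lower bound, note that (\ref{gap}) at $\tau=1$ implies $\|(1-P)fP\|\le\sqrt{B/2}$. The same bound then holds for $[f,P]$, and by truncation
\[
\big\||k|P\psi\big\|\le\big\||k|\psi\big\|+\sqrt{B/2}\;\|\psi\| .
\]
A normalized $\psi$ in the span of the first $n$ eigenstates of $H$ has $\||k|\psi\|^2\le E_n'$ and $\|P\psi\|^2\ge1-mE_n'/B$. If $E_n<B/m$, the states $P\psi$ form an $n$-dimensional trial space in the LLL, whence
\be\label{full}
\sqrt{E_n\Big(1-\frac{mE_n}{B}\Big)}-\sqrt{\frac B2}\le\sqrt{E_n'}\le\sqrt{E_n}.
\ee
At fixed $N$ and $L$, every level of the full anyon Hamiltonian therefore tends to the corresponding Bethe level when $B\to0$ and $B/m\to\infty$.

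Let us now turn to the thermodynamics of the LLL model. For $0<\delta\le1$ and $t,t'\ge0$ one has $2tt'\le\delta t^2+t'^2/\delta$. With this, (\ref{levels}) gives $|E_n-\cE_n|\le\delta\,\cE_n+NB/\delta$. Hence, for any $\delta<1$ and $B\le\delta^2$,
\be\label{linear}
|E_n-\cE_n|\le\delta\,(\cE_n+N).
\ee
Let $Z(\beta,\nu)=\sum_{N,n}e^{\nu N-\beta E_n}$ be the anyon grand partition function, and $\cZ(\beta,\nu)$ that of the Bethe gas. The error in (\ref{linear}) can be absorbed in the temperature and the chemical potential, so that for every $L$
\be\label{Z}
\cZ(\beta+\beta\delta,\nu-\beta\delta)\le Z(\beta,\nu)\le\cZ(\beta-\beta\delta,\nu+\beta\delta).
\ee

Suppose that the Bethe gas has a finite thermodynamic limit $\cP=\lim L^{-1}\ln\cZ$ in a neighborhood of $(\beta,\nu)$. Being convex, $\cP$ is locally Lipschitz. Taking $\delta=\sqrt B$ in (\ref{Z}) gives, for small $B$,
\be\label{pressure}
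\limsup_{L\to\infty}\Big|\frac{\ln Z}{L}-\cP\Big|=O(\sqrt B).
\ee
Taking $\delta$ fixed, and sending it to zero last, shows that $L^{-1}\ln Z\to\cP$ when $B\to0$ and $L\to\infty$ in either order, or together. In contrast with the isotropic well of \cite{Ouvry}, the order of the limits is immaterial here.

For the Lieb-Liniger phase shift, it is a theorem \cite{DLP} that $\cP$ exists for all $\beta>0$ and $\nu$, and is given by the Yang-Yang equations \cite{YY}
\begin{gather}
\cP=\int\frac{dk}{2\pi}\ln\Xi(k),\nonumber\\
\ln\big(\Xi(k)-1\big)=\nu-\beta k^2+\int\frac{dk'}{2\pi}\,\theta'(k-k')\ln\Xi(k').\label{TBA}
\end{gather}
These are therefore the equations of state of the LLL gas with the flux (\ref{mono}), up to $O(\sqrt B)$. They are also the equations of Haldane statistics with the mutual exclusion kernel \cite{BW}
\be\label{gkk}
g(k,k')=\delta(k-k')-\frac1{2\pi}\int du\;w(u,k-k').
\ee
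For a point flux $\theta'(k)=2\pi(1-g)\delta(k)$, and (\ref{TBA}) collapses to $\Xi-e^{\nu-\beta k^2}\Xi^{1-g}=1$. This is the transcendental equation of \cite{Notre,Wu,Ouvry}.

To conclude, the relation between the anyon and Calogero models is the zero size case of a general correspondence between flux profiles and phase shifts. The Bethe equations are the conditions that the Aharonov-Bohm phase collected by each anyon around the cylinder be quantized. Mutual exclusion (\ref{gkk}) expresses that the flux of one particle changes the Landau degeneracy at the position of another. A classical relative of this construction is found in \cite{DHY}, where integrable particle systems with almost arbitrary scattering shifts are built by deforming free ones. Three limitations should be stated:

i) the correspondence concerns the spectrum, the charges and the thermodynamics. It does not provide an explicit kernel for the wavefunctions as in \cite{OP};

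ii) the sign of the flux is used in (\ref{G}), so attractive Bose gases and Sutherland couplings $g>1$ are not covered;

iii) the thermodynamic statements are proved for the projected model, while (\ref{full}) controls the unprojected one only below the cyclotron gap.

For Bethe gases with an increasing phase shift, the proposal of \cite{Ouvry} is thereby established: their Haldane statistics is the vanishing magnetic field limit of the statistics of LLL anyons.

\begin{thebibliography}{99}

\bibitem{Anyon} J. M. Leinaas and J. Myrheim, Nuovo Cimento B {\bf 37}, 1 (1977); F. Wilczek, Phys. Rev. Lett. {\bf 49}, 957 (1982).

\bibitem{CS} F. Calogero, J. Math. Phys. {\bf 12}, 419 (1971); B. Sutherland, Phys. Rev. A {\bf 4}, 2019 (1971); {\bf 5}, 1372 (1972).

\bibitem{Hans} T. H. Hansson, J. M. Leinaas and J. Myrheim, Nucl. Phys. B {\bf 384}, 559 (1992); L. Brink, T. H. Hansson, S. Konstein and M. A. Vasiliev, Nucl. Phys. B {\bf 401}, 591 (1993).

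\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 67}, 937 (1991).

\bibitem{Notre} A. Dasni\`eres de Veigy and S. Ouvry, Phys. Rev. Lett. {\bf 72}, 600 (1994).

\bibitem{Wu} Y.-S. Wu, Phys. Rev. Lett. {\bf 73}, 922 (1994); S. B. Isakov, Int. J. Mod. Phys. A {\bf 9}, 2563 (1994).

\bibitem{Ouvry} S. Ouvry, ``On the relation between the anyon and Calogero models'', cond-mat/9907239.

\bibitem{Ouvry26} S. Ouvry, arXiv:2611.18165.

\bibitem{OP} S. Ouvry and A. P. Polychronakos, ``Mapping the Calogero model on the anyon model'', arXiv:1805.09899.

\bibitem{Sphere} S. Ouvry and A. P. Polychronakos, ``Anyons on the sphere: analytic states and spectrum'', arXiv:1908.10368.

\bibitem{Thin} E. Westerberg and T. H. Hansson, ``Quantum mechanics on thin cylinders'', cond-mat/9301018.

\bibitem{Laughlin} H. Azuma and S. Iso, hep-th/9312001; E. H. Rezayi and F. D. M. Haldane, Phys. Rev. B {\bf 50}, 17199 (1994).

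\bibitem{Sen} D. Sen, cond-mat/9412013.

\bibitem{RY} N. Rougerie and Q. Yang, arXiv:2302.05220.

\bibitem{BW} D. Bernard and Y.-S. Wu, cond-mat/9404025.

\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).

\bibitem{Ext} C. A. Trugenberger, Phys. Rev. D {\bf 45}, 3807 (1992); D. Lundholm and N. Rougerie, J. Stat. Phys. {\bf 161}, 1236 (2015).

\bibitem{YY} C. N. Yang and C. P. Yang, J. Math. Phys. {\bf 10}, 1115 (1969).

\bibitem{Hitchin} N. J. Hitchin, Commun. Math. Phys. {\bf 131}, 347 (1990); S. Axelrod, S. Della Pietra and E. Witten, J. Diff. Geom. {\bf 33}, 787 (1991); J. E. Avron, R. Seiler and P. G. Zograf, Phys. Rev. Lett. {\bf 75}, 697 (1995).

\bibitem{BS} T. Baier, C. Florentino, J. M. Mour\~ao and J. P. Nunes, J. Diff. Geom. {\bf 89}, 411 (2011); T. Yoshida, arXiv:1904.04076; K. Hattori and M. Yamashita, arXiv:1912.07994.

\bibitem{Hor} L. H\"ormander, Acta Math. {\bf 113}, 89 (1965).

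\bibitem{Shubin} M. Shubin, J. Funct. Anal. {\bf 186}, 92 (2001).

\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Secs. II.4.2, VII.1 and VII.4.

\bibitem{Qi} X.-L. Qi, R. Li, J. Zang and S.-C. Zhang, Science {\bf 323}, 1184 (2009).

\bibitem{Dorlas} T. C. Dorlas, Commun. Math. Phys. {\bf 154}, 347 (1993).

\bibitem{DLP} T. C. Dorlas, J. T. Lewis and J. V. Pul\'e, Commun. Math. Phys. {\bf 124}, 365 (1989).

\bibitem{DHY} B. Doyon, F. H\"ubner and T. Yoshimura, arXiv:2311.06369.

\end{thebibliography}

\end{document}
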